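\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\title{Sharp Quantitative Quermassintegral Inequalities\\ for Star-Shaped $k$-Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove quantitative Alexandrov--Fenchel inequalities with the optimal exponent for star-shaped $k$-convex domains in $\R^{n+1}$ that need not be close to a ball. The $(k,m)$-isoperimetric deficit is shown to control the classical isoperimetric deficit linearly, and hence to control the square of the Fraenkel asymmetry. The constant depends only on $n$ and on the ratio of the largest to the smallest value of the radial function. When $k=n-1$ it depends only on $n$.
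\end{abstract}

\section{Introduction}

This paper concerns the stability of the quermassintegral inequalities for non-convex domains. The model for such results is the classical isoperimetric inequality. Let $\Omega\subseteq\R^{n+1}$, let $P(\Omega)$ be its perimeter, and let $B_\Omega$ be the ball about the origin with $|B_\Omega|=|\Omega|$. The \emph{isoperimetric deficit}
\begin{align}
\delta(\Omega):=\frac{P(\Omega)-P(B_\Omega)}{P(B_\Omega)}
\end{align}
is nonnegative and vanishes only for balls. One asks how close to a ball $\Omega$ must be when $\delta(\Omega)$ is small. Fuglede \cite{Fu} answered this for convex sets and for small Lipschitz perturbations of the unit ball $B$. For general sets, closeness is measured in volume.

\begin{definition}
The \emph{Fraenkel asymmetry} of $\Omega$ is
\begin{align}
\alpha(\Omega):=\inf_{y\in\R^{n+1}}\frac{|\Omega\Delta(y+B_\Omega)|}{|B_\Omega|}.
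\end{align}
\end{definition}

Fusco, Maggi and Pratelli \cite{FMP} proved the sharp estimate $\delta(\Omega)\ge c(n)\alpha^2(\Omega)$, and Figalli, Maggi and Pratelli \cite{FiMP} gave a proof by mass transport. We will use the following stronger form, due to Fusco and Julin.

\begin{theorem}[\cite{FJ}]\label{FJthm}
Let $\Omega\subseteq\R^{n+1}$ be a smooth bounded domain with outer normal $\nu$, and let $R$ be the radius of $B_\Omega$. There is a point $y$ such that
\begin{align}
\bigg(\frac{|\Omega\Delta(y+B_\Omega)|}{|B_\Omega|}\bigg)^2+\frac1{R^n}\int_{\partial\Omega}\Big|\nu-\frac{x-y}{|x-y|}\Big|^2d\mu\le C(n)\,\delta(\Omega).
\end{align}
\end{theorem}

Volume and perimeter are the first two quermassintegrals. Write $M=\partial\Omega$, let $L$ be its second fundamental form, and let $\sigma_k(L)$ be the $k$-th elementary symmetric function of the principal curvatures. Up to constant factors, the quermassintegrals are
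\begin{align}
I_{-1}(\Omega):=|\Omega|,\qquad I_k(\Omega):=\int_M\sigma_k(L)\,d\mu\quad(0\le k\le n).
\end{align}

\begin{definition}[\cite{VW}]
For $-1\le m<k\le n-1$, let $B_{\Omega,m}$ be a ball with $I_m(B_{\Omega,m})=I_m(\Omega)$. The \emph{$(k,m)$-isoperimetric deficit} is
\begin{align}
\delta_{k,m}(\Omega):=\frac{I_k(\Omega)-I_k(B_{\Omega,m})}{I_k(B_{\Omega,m})}.
\end{align}
\end{definition}

Thus $\delta_{0,-1}=\delta$. For convex domains, $\delta_{k,m}\ge0$ by the Alexandrov--Fenchel inequalities. A domain is \emph{$k$-convex} if $\sigma_j(L)\ge0$ for $1\le j\le k$. Guan and Li \cite{GL} proved that $\delta_{k,m}\ge0$ for star-shaped $k$-convex domains, using a flow of Gerhardt \cite{Ge} and Urbas \cite{Ur}. Chang and Wang \cite{CW} obtained non-sharp inequalities for $(k+1)$-convex domains without star-shapedness. Very recently the sharp inequality was proved for spiral-star-shaped $k$-convex domains \cite{Li}, for $(n-1)$-convex spheres \cite{LL1}, and for all mean-convex domains in $\R^3$ \cite{FM,LL2,LW}.

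Less is known about stability. For convex bodies there are the estimates of Groemer and Schneider \cite{GS}. For $m=-1$, the inequality $\delta_{k,-1}\ge c(n)\alpha^2$ follows at once on the Guan--Li class by combining \cite{GL} with \cite{FMP}. This argument gives nothing when $m\ge0$. Scheuer \cite{Sc} treated star-shaped, strictly $k$-convex domains and bounded the Hausdorff distance to a sphere by $C\delta_{k,k-1}^{1/(2n+2)}$. His constant depends on the $C^2$ norm of the boundary and on the distance of the curvatures from the boundary of the G\aa rding cone. VanBlargan and Wang \cite{VW} considered the sets
\begin{align}\label{graph}
\Omega=\Big\{\Big(1+u\big(\tfrac{x}{|x|}\big)\Big)x:\ x\in B\Big\},\qquad u:\partial B\to(-1,\infty),
\end{align}
and proved $\delta_{k,m}\ge c\,\alpha^2$ when $\|u\|_{W^{2,\infty}}$ is small. Such \emph{nearly spherical sets} are convex. See \cite{VW2} for a proof by flows and \cite{ZZ} for space forms.

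Perturbations that are small only in $C^1$ were studied by Glaudo \cite{Gl} for $k=1$. They were studied by Wang and Yang \cite{WY} for larger $k$, under a $C^2$ bound and further restrictions. These two papers do not assume $k$-convexity, and instead add negative parts of the curvatures to the deficit. To our knowledge, the quadratic estimate for $m\ge0$ has not been established on the Guan--Li class, even for $C^1$-small perturbations of the ball. We prove it with no smallness assumption and with no bound on any derivative of $u$.

\begin{definition}
For $\Lambda\ge1$, let $\cS_k(\Lambda)$ be the class of $k$-convex domains \eqref{graph} with $u\in C^\infty(\partial B)$ and
\begin{align}
\max(1+u)\le\Lambda\min(1+u).
\end{align}
The union $\cS_k$ of these classes consists of all smooth $k$-convex domains that are radial graphs about the origin.
\end{definition}

Throughout, $n\ge2$, and in the theorems below $1\le k\le n-1$ and $-1\le m<k$. Our first main theorem says that any one deficit of order $k$ controls all the deficits of order at most $k$.

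\begin{theorem}\label{compare}
Suppose $\Omega\in\cS_k(\Lambda)$. Then for $-1\le l<j\le k$,
\begin{align}\label{compareineq}
\min\{1,\delta_{j,l}(\Omega)\}\le C(n,\Lambda)\,\delta_{k,m}(\Omega).
\end{align}
\end{theorem}

Taking $(j,l)=(0,-1)$ transfers stability estimates for the isoperimetric inequality to $\delta_{k,m}$. We also obtain control of the normal in curvature-weighted norms.

\begin{theorem}\label{fraenkel}
Suppose $\Omega\in\cS_k(\Lambda)$. Then
\begin{align}\label{fraenkelineq}
\delta_{k,m}(\Omega)\ge c(n,\Lambda)\,\alpha^2(\Omega).
\end{align}
If in addition $|\Omega|=|B|$ and $\delta_{k,m}(\Omega)\le1$, then for some $y\in\R^{n+1}$,
\begin{align}\label{oscineq}
\sum_{j=0}^k\int_M|x-y-\nu|^2\sigma_j(L)\,d\mu\le C(n,\Lambda)\,\delta_{k,m}(\Omega).
\end{align}
\end{theorem}

In Section \ref{dimsection} we remove the dependence on $\Lambda$ for the top inequality. This includes Minkowski's inequality for all star-shaped mean-convex domains in $\R^3$.

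\begin{theorem}\label{dimensional}
Suppose $\Omega\in\cS_k$, and that either $k=n-1$ or $\Omega$ is convex. Then \eqref{compareineq} and \eqref{fraenkelineq} hold with constants depending only on $n$.
\end{theorem}

\begin{remark}
The exponents in \eqref{compareineq} and \eqref{fraenkelineq} are optimal; see the end of Section \ref{mainsection}. Both inequalities pass to $C^2$ limits, so they cover the nearly spherical sets of \cite{VW}. Unlike \cite{VW}, we do not compute the constants. We do not know whether $\Lambda$ can be removed for non-convex domains when $k\le n-2$.
\end{remark}

In Section \ref{flowsection} we add a penalty term to the speed used by Guan and Li. The new flow still decreases $\delta_{k,k-1}$, and it makes the domain uniformly $(k+1)$-convex in an arbitrarily short time. Section \ref{nestedsection} shows that the lower quermassintegrals change by only $O(\delta_{k,k-1})$ during that time. In Section \ref{mainsection} we show that, afterwards, the dissipation of $\delta_{k,k-1}$ controls both $\delta_{k-1,k-2}$ and its rate of decrease. Theorems \ref{compare} and \ref{fraenkel} then follow by induction on $k$.

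Extracting stability from the dissipation along the Guan--Li flow is an idea of Scheuer \cite{Sc}. Comparison with a more convex envelope was proposed by Trudinger \cite{Tr}, and hulls play a central role in \cite{FM,LW}.

\section{Preliminaries}

\subsection{The $k$-th mean curvature}

For a symmetric $n\times n$ matrix $A$, put $E_j(A)=\sigma_j(A)/\binom nj$ and $\dot E_j^{pq}=\partial E_j/\partial A_{pq}$. Then
\begin{align}\label{traces}
\dot E_j^{pq}\delta_{pq}=jE_{j-1},\qquad \dot E_j^{pq}A_{pq}=jE_j.
\end{align}
The \emph{G\aa rding cone} is $\Gamma_k=\{A:\sigma_1(A),\dots,\sigma_k(A)>0\}$. A domain is $k$-convex exactly when $L\in\overline{\Gamma}_k$, and it is \emph{strictly $k$-convex} when $L\in\Gamma_k$.

We use the following standard facts, valid for matrices of any size; see \cite{Ga} and \cite[Section 2]{HS}. The cone $\Gamma_k$ is convex, and it is the component of $\{\sigma_k>0\}$ containing the positive definite matrices. For $1\le j\le k$, the matrix $\dot E_j$ is positive definite on $\Gamma_k$, and
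\begin{align}\label{garding}
\dot E_j^{pq}(A)W_{pq}\ge0\qquad\text{for }A,W\in\overline\Gamma_k.
\end{align}
On $\Gamma_k$ we define
\begin{align}
F:=\frac{E_k}{E_{k-1}},\qquad G:=\frac{E_{k+1}}{E_k}.
\end{align}
Both functions are smooth, concave and homogeneous of degree one on $\Gamma_k$, with $\dot F>0$ and $\dot G\ge0$. The function $G$ may be negative, and it is positive exactly on $\Gamma_{k+1}$. Newton's inequalities $E_{j+1}E_{j-1}\le E_j^2$ give
\begin{align}\label{newton}
G\le F,\qquad E_j\ge F^j\quad(1\le j\le k).
\end{align}
We write $a_-=\max\{-a,0\}$.

\subsection{The $(k,m)$-isoperimetric deficit}

From now on, integrals over a hypersurface with no measure displayed are taken with respect to $d\mu/\mathrm{Area}(\partial B)$. For $-1\le j\le n-1$ set
\begin{align}
Q_j:=\frac{I_j(\Omega)}{I_j(B)},\qquad R_j:=Q_j^{1/(n-j)}.
\end{align}
Thus $Q_j=\int_ME_j$ for $j\ge0$, and $R_j$ is the radius of $B_{\Omega,j}$. The theorem of Guan and Li \cite[Theorem 2]{GL} states that
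\begin{align}\label{guanli}
R_{-1}\le R_0\le\dots\le R_k\qquad\text{for }\Omega\in\cS_k.
\end{align}
It is convenient to work with the nonnegative, scale-invariant quantities
\begin{align}
d_j:=\log\frac{R_j}{R_{j-1}},\qquad \ell_j:=\log\frac{R_j}{R_{-1}}=d_0+\dots+d_j\qquad(0\le j\le k).
\end{align}
Since $1+\delta_{j,l}=(R_j/R_l)^{n-j}$, we have
\begin{align}\label{logs}
d_k\le\delta_{k,m},\qquad \min\{1,\delta_{j,l}\}\le C(n)\min\{1,\ell_k\}\quad(-1\le l<j\le k).
\end{align}

\subsection{Star-shaped sets}

On $M$ let $\rho=|x|$ and $s=\langle x,\nu\rangle$, and let $x^\top$ be the tangential part of $x$. A radial graph has $0<s\le\rho$. We denote by $h_{pq}$ the components of $L$ in an orthonormal frame.

The tensor $\dot E_j(L)$ is divergence free \cite{Re}, and $\nabla_px^\top_q=\delta_{pq}-sh_{pq}$. By \eqref{traces}, every smooth function $\phi$ therefore satisfies
\begin{align}\label{weightedmink}
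j\int_M\phi\,(sE_j-E_{j-1})=\int_M\dot E_j(\nabla\phi,x^\top)\qquad(1\le j\le n).
\end{align}
Taking $\phi=1$, and using the divergence theorem for $j=0$, gives the Minkowski formulas
\begin{align}\label{mink}
\int_MsE_j=Q_{j-1}\qquad(0\le j\le n).
\end{align}
These identities hold for any choice of origin. We will often use the ratio
\begin{align}\label{tau}
\tau:=\frac{Q_{k-1}}{Q_k}=R_{k-1}e^{-(n-k)d_k}.
\end{align}
If $\Omega\in\cS_k$ and $1\le\rho\le\Lambda$, then $\tau\le\Lambda$ by \eqref{mink}. If moreover $d_k\le1$, then \eqref{guanli} and \eqref{tau} give
\begin{align}\label{sizes}
e^{-n}\le\tau\le\Lambda,\qquad 1\le R_j\le e^{n+1}\Lambda\quad(-1\le j\le k).
\end{align}

Next, let $M_t$ move with normal speed $f$. Then $\partial_t\nu=-\nabla f$, and
\begin{align}\label{evolh}
\partial_th^p_q=-\nabla^p\nabla_qf-f(h^2)^p_q,\qquad
\partial_t(E_j\,d\mu)=\big((n-j)E_{j+1}f-\dot E_j^{pq}\nabla_p\nabla_qf\big)d\mu;
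\end{align}
see \cite{Re}. In particular,
\begin{align}\label{evolQ}
Q_j'=(n-j)\int_{M_t}E_{j+1}f\qquad(-1\le j\le n-1).
\end{align}
If $\eta$ is a smooth function on an open subset of $\R^{n+1}$, then $\nabla_p\nabla_q\eta=D^2\eta(e_p,e_q)-h_{pq}\partial_\nu\eta$. Two integrations by parts give, for $1\le j\le n-1$,
\begin{align}\label{evolweight}
\frac d{dt}\int_{M_t}\eta E_j=\int_{M_t}\Big((n-j)\eta E_{j+1}+(j+1)E_j\,\partial_\nu\eta-\dot E_j^{pq}D^2\eta(e_p,e_q)\Big)f.
\end{align}
The case $\eta=|x|^2$ was used by Kwong and Miao \cite{KM}.

Finally, a short run of mean curvature flow makes a smooth closed $k$-convex hypersurface strictly $k$-convex \cite[Section 3]{HS}. Hence every $\Omega\in\cS_k(\Lambda)$ is a smooth limit of strictly $k$-convex members of $\cS_k(2\Lambda)$. As in \cite{GL}, it is therefore enough to prove inequalities between the $R_j$ for strictly $k$-convex domains.

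\section{An expanding flow for star-shaped sets}\label{flowsection}

In this section $\Omega\in\cS_k(\Lambda)$ is strictly $k$-convex and is scaled so that $1\le\rho\le\Lambda$ on $M$. Set
\begin{align}
\Lambda_1:=e\Lambda,\qquad \omega:=\frac1{4\Lambda_1^3},\qquad \gamma(x):=\frac1{2\Lambda_1|x|^2},
\end{align}
so that $2\omega\le\gamma\le1/(2\Lambda_1)$ when $1\le|x|\le\Lambda_1$. Fix a smooth convex function $\psi:\R\to[0,\infty)$ with $\psi=0$ on $[0,\infty)$ and $\psi'=-1$ on $(-\infty,-\omega/2]$. Then $-1\le\psi'\le0$ and $\psi(z)\ge-z-\omega/2$. For a parameter $K\ge1$ we consider the flow
\begin{align}\label{flow}
\partial_tx=f\nu,\qquad f=\frac1F+\Pi,\qquad \Pi:=K\psi\big(G-\gamma(x)\big),\qquad M_0=M.
\end{align}
Without the penalty $\Pi$, this is the flow used in \cite{GL}. As long as $1\le\rho\le\Lambda_1$,
\begin{align}\label{penalty}
\Pi=0\ \text{ where }G\ge\gamma,\qquad \Pi\ge K\omega/2\ \text{ where }G\le\omega.
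\end{align}
Put $\beta:=-K\psi'(G-\gamma)\in[0,K]$ and
\begin{align}
a^{pq}:=\frac{\dot F^{pq}}{F^2}+\beta\dot G^{pq},\qquad
\cL:=\partial_t-a^{pq}\nabla_p\nabla_q,\qquad
V:=a^{pq}(h^2)_{pq}-\frac{2\beta\gamma s}{\rho^2}.
\end{align}
The matrix $a^{pq}$ is positive definite, and $a^{pq}h_{pq}=1/F+\beta G$ by homogeneity.

\begin{lemma}\label{evolution}
Along \eqref{flow},
\begin{align}
\cL f&=Vf,\label{Lf}\\
\cL s&=Vs+\Pi+\beta(2\gamma-G)\ \ge\ Vs+\Pi+\beta\gamma.\label{Ls}
\end{align}
At a point where $h_{pq}$ is diagonal,
\begin{align}\label{Lh}
\cL h_{11}\le a^{pq}(h^2)_{pq}h_{11}-(f+a^{pq}h_{pq})h_{11}^2+\beta|\nabla_1\nabla_1\gamma|.
\end{align}
\end{lemma}

\begin{proof}
Regard $f$ as a function of $(L,x)$. Its derivative in $L$ is $-a^{pq}$, and its derivative in $x$ is $-2\beta\gamma x/\rho^2$. So \eqref{Lf} follows from \eqref{evolh}. Next,
\[
\partial_ts=f-\langle x,\nabla f\rangle=f+a^{pq}\langle x,\nabla h_{pq}\rangle+2\beta\gamma\Big(1-\frac{s^2}{\rho^2}\Big),
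\]
while $\nabla_p\nabla_qs=\langle x,\nabla h_{pq}\rangle+h_{pq}-s(h^2)_{pq}$. This gives the equality in \eqref{Ls}. The inequality holds because $G\le\gamma$ wherever $\beta\ne0$.

The functions $F$ and $G$ are concave, while $z\mapsto1/z$ and $\psi$ are convex and nonincreasing. Hence
\[
\nabla_1\nabla_1f\ge-a^{pq}\nabla_1\nabla_1h_{pq}+\beta\nabla_1\nabla_1\gamma.
\]
Now \eqref{Lh} follows from \eqref{evolh} and Simons' identity
\[
a^{pq}\nabla_1\nabla_1h_{pq}=a^{pq}\nabla_p\nabla_qh_{11}+a^{pq}(h^2)_{pq}h_{11}-a^{pq}h_{pq}h_{11}^2.\qedhere
\]
\end{proof}

The existence proof below follows the scheme of \cite{Ge,Ur}. The additional point is a bound on the speed at positive times that does not depend on $K$.

\begin{proposition}\label{existence}
For every $K\ge1$, the flow \eqref{flow} has a smooth solution $M_t=\partial\Omega_t$ for $0\le t\le1$. Each $\Omega_t$ is a strictly $k$-convex radial graph with $1\le\rho\le\Lambda_1$. Given $t_0\in(0,1]$, if $K$ is large enough in terms of $\Omega$ and $t_0$, then
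\begin{align}\label{lowerG}
G>\omega\quad\text{on }M_t\text{ for }t_0\le t\le1.
\end{align}
\end{proposition}

\begin{proof}
The flow is equivalent to the scalar equation $\partial_t\rho=f\rho/s$ on $\partial B$. This equation is parabolic while $L\in\Gamma_k$, so a solution exists for a short time. We derive estimates on any interval of existence contained in $[0,1]$.

\emph{Radius and support function.} The domains expand, so $\rho\ge1$. At a maximum of $\rho$, all principal curvatures are at least $1/\rho$. There $F\ge G\ge1/\rho\ge\gamma$, so $f\le\rho$. Hence $\rho\le\Lambda e^t\le\Lambda_1$.

Where $0<s\le1/\sqrt2$, \eqref{Ls} gives $\cL s\ge\beta\gamma(1-2s^2/\rho^2)\ge0$. Therefore
\[
s\ge s_0:=\min\{\min\nolimits_Ms,\ 1/\sqrt2\}.
\]

\emph{Speed.} Let $v=f/s$. By \eqref{Lf} and \eqref{Ls}, at a spatial maximum of $v$,
\begin{align}\label{vineq}
\partial_tv\le-v\,\Pi/s.
\end{align}
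So $\max v$ is nonincreasing, and $f\le C_0K$ with $C_0$ independent of $K$.

Consider a point where $f\ge2/\omega$. Either $\Pi\ge f/2$, or else $1/F\ge1/\omega$. In the second case $G\le F\le\omega$, and $\Pi\ge K\omega/2$ by \eqref{penalty}. In both cases $\Pi\ge c_0f$, where $c_0=\min\{1/2,\omega/(2C_0)\}$. Thus \eqref{vineq} gives $(\max v)'\le-c_0(\max v)^2$ as long as $\max v\ge2/(\omega s_0)$. It follows that
\[
f\le\Lambda_1\max\Big\{\frac2{\omega s_0},\frac1{c_0t}\Big\}\le\frac{C_1}t,
\]
with $C_1$ independent of $K$. If $K>2C_1/(\omega t_0)$, then \eqref{penalty} forces \eqref{lowerG}.

\emph{Curvature.} In the rest of the proof, constants may depend on $K$ and $\Omega$. Since $V\ge-C$, \eqref{Lf} gives $f\ge c>0$. We claim that
\[
f+a^{pq}h_{pq}=f+1/F+\beta G\ge c.
\]
This is clear if $G\ge0$. If $G<0$, then $\beta=K$ and $\Pi+\beta G\ge K(\gamma-\omega/2)\ge\omega$.

Let $\kappa_1$ be the largest principal curvature. Suppose $\log(\kappa_1/s)$ attains a new maximum at a positive time, at a point where $\kappa_1=h_{11}\ge1$. There $\nabla\log h_{11}=\nabla\log s$ and $|\nabla_1\nabla_1\gamma|\le C\kappa_1$. By \eqref{Ls} and \eqref{Lh},
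\[
0\le\frac{\cL h_{11}}{\kappa_1}-\frac{\cL s}s\le-c\kappa_1+C.
\]
So $\kappa_1\le C$. Since $\sigma_1(L)>0$, all principal curvatures are bounded. Also $F\ge1/f\ge c$, so by \eqref{newton} $L$ stays in a compact subset of $\Gamma_k$.

The scalar equation is thus uniformly parabolic with $C^2$ bounds, and it is convex in the second derivatives of $\rho$. The estimates of Krylov \cite{Kr} and Schauder bound all higher derivatives, and the solution extends to $t=1$.
\end{proof}

The penalty acts only where moving outward lowers the deficit. To record this, define the dissipation
\begin{align}
\cN(t):=\int_{M_t}E_k\Big(1-\frac GF\Big)+\int_{M_t}E_k\Big(\frac1{2\tau}+G_-\Big)\Pi,
\end{align}
where $\tau=\tau(\Omega_t)$. Both integrands are nonnegative by \eqref{newton}.

\begin{lemma}\label{monotone}
Suppose $d_k(\Omega)\le1$, and let $r=R_{k-1}(\Omega)$. For $0\le T\le1$, we have $d_k(\Omega_T)\le d_k(\Omega)$ and $r\le R_{k-1}(\Omega_T)\le e^3r$. Moreover,
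\begin{align}
\int_0^1\cN\,dt&\le C(n)\,r^{n-k}d_k(\Omega),\label{totalN}\\
\int_0^T\!\!\int_{M_t}\big(E_k+r(E_{k+1})_-\big)f\,dt&\le C(n)\,r^{n-k+1}\big(T+d_k(\Omega)\big).\label{cost}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{evolQ} and the identity $\int E_k/F=Q_{k-1}=\tau Q_k$,
\[
Q_k\,d_k'=\int_{M_t}E_k\Big(G-\frac1\tau\Big)f=-\int_{M_t}E_k\Big(1-\frac GF\Big)-\int_{M_t}E_k\Big(\frac1\tau-G\Big)\Pi.
\]
Where $\Pi\ne0$ we have $G\le1/(2\Lambda_1)\le1/(2\tau)$, so $1/\tau-G\ge1/(2\tau)+G_-$. Hence $d_k'\le-\cN/Q_k$. Since $G_-/F\le1-G/F$, we also have
\begin{align}\label{twobounds}
\int_{M_t}E_kf\le Q_{k-1}+2\tau\cN,\qquad \int_{M_t}(E_{k+1})_-f\le\cN.
\end{align}
The first of these bounds gives $0\le(\log R_{k-1})'\le1-2d_k'$. As $d_k(\Omega_t)\ge0$ by \eqref{guanli}, we get $r\le R_{k-1}\le e^3r$ and $R_k\le e^4r$ for all $t$. Integrating $\cN\le-Q_kd_k'$ now gives \eqref{totalN}. Then \eqref{cost} follows from \eqref{twobounds} and $\tau\le R_{k-1}$.
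\end{proof}

\section{$I_j(\Omega)$ for nested and nearly round sets}\label{nestedsection}

As $K\to\infty$, the flow may sweep out a definite region in a very short time, including at points where all curvatures are small. The next lemma bounds the resulting change in the lower quermassintegrals. It needs a lower curvature bound only on the last hypersurface of the family.

\begin{lemma}\label{filling}
Let $\Omega_t$, $0\le t\le T$, be a continuous, piecewise smooth family of smooth bounded strictly $k$-convex domains, moving with normal speed $f>0$. Suppose that $G\ge\omega>0$ on $M_T$, and that $\Omega_T$ has inradius at most $r$. Then for $1\le j\le k$,
\begin{align}
\int_0^T\!\!\int_{M_t}E_{j-1}f\,dt\le\frac{C(n)}\omega\int_0^T\!\!\int_{M_t}\big(E_j+r(E_{j+1})_-\big)f\,dt.
\end{align}
\end{lemma}

\begin{proof}
We apply \eqref{evolweight} to a mollification of $w(x):=\operatorname{dist}(x,M_T)$, $x\in\Omega_T$.

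Fix $x\in\Omega_T$, and choose coordinates so that a nearest point of $M_T$ is $0$ and $x=(0,w(x))$. Near $0$, $M_T$ is a graph $y_{n+1}=\varphi(y')$ with $D\varphi(0)=0$ and $D^2\varphi(0)=L(0)$. For $y$ near $x$ we have $w(y)\le y_{n+1}-\varphi(y')$, with equality at $y=x$. Hence $w$ is locally semiconcave. At almost every $x$, namely wherever $w$ has a second-order expansion,
\[
-D^2w(x)\ge W:=\begin{pmatrix}L(0)&0\\0&0\end{pmatrix}.
\]

Since $\sigma_i(W)=\sigma_i(L(0))$, the matrix $W$ lies in the cone $\Gamma_{k+1}$ of $(n+1)\times(n+1)$ matrices. The polynomial $z\mapsto\sigma_{k+1}(W-zI)$ is a multiple of a derivative of the characteristic polynomial of $W$, so its roots $z_i$ are real. They are positive because $W\in\Gamma_{k+1}$. Its logarithmic derivative at $z=0$ gives
\[
\sum_i\frac1{z_i}=(n+1-k)\frac{\sigma_k(W)}{\sigma_{k+1}(W)}=\frac{(n+1-k)(k+1)}{(n-k)\,G(L(0))}\le\frac{2n}\omega.
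\]
So every root is at least $\omega/(2n)$, and $W-\frac\omega{2n}I\in\overline\Gamma_{k+1}$.

The cone $\overline\Gamma_{k+1}$ is closed and convex, and it contains the nonnegative matrices. By semiconcavity, the singular part of the measure $-D^2w$ is nonnegative. Fix $T'<T$, so that $\overline{\Omega}_{T'}\subset\Omega_T$. A standard mollification $\eta$ of $w$ at a small enough scale then satisfies, on $\overline\Omega_{T'}$,
\[
0\le\eta\le r,\qquad|D\eta|\le1,\qquad U:=-D^2\eta-\frac\omega{2n}I\in\overline\Gamma_{k+1}.
\]
The restriction of $U$ to any hyperplane $\nu^\perp$ lies in $\overline\Gamma_k$, because $\sigma_i(U|_{\nu^\perp})=\dot\sigma_{i+1}(U)(\nu,\nu)\ge0$ for $i\le k$. By \eqref{garding} and \eqref{traces}, on each $M_t$ with $t\le T'$,
\[
-\dot E_j^{pq}D^2\eta(e_p,e_q)\ge\frac{j\omega}{2n}E_{j-1}.
\]
Thus \eqref{evolweight} gives
\[
\frac d{dt}\int_{M_t}\eta E_j\ge\int_{M_t}\Big(\frac{j\omega}{2n}E_{j-1}-(j+1)E_j-(n-j)r(E_{j+1})_-\Big)f.
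\]
Integrate over $[0,T']$, and use $\int_{M_0}\eta E_j\ge0$. Then let $\eta\to w$ and $T'\to T$. The remaining boundary term $\int_{M_{T'}}wE_j$ tends to zero, and the lemma follows.
\end{proof}

We next extend Theorem \ref{FJthm} to curvature-weighted integrals. This will replace a bound on $\nabla u$, because it shows that the steep part of $M$ carries little curvature.

\begin{lemma}\label{oscillation}
There is $\epsilon_1=\epsilon_1(n,\Lambda)\in(0,1)$ with the following property. Suppose $\Omega\in\cS_k$, $1\le\rho\le\Lambda$ and $\ell_k\le\epsilon_1$, and let $R=R_{-1}$. Then for some $y\in\R^{n+1}$,
\begin{align}\label{osc}
\int_ME_j\,|x-y-R\nu|^2\le C(n,\Lambda)\,\ell_k\qquad(0\le j\le k).
\end{align}
Moreover,
\begin{align}\label{steep}
\int_{M\cap\{s<1/4\}}E_k\le C(n,\Lambda)\,\ell_k.
\end{align}
\end{lemma}

\begin{proof}
We have $1\le R\le\Lambda$ and $\delta(\Omega)\le C\ell_k$. Let $y$ be given by Theorem \ref{FJthm}. If $|y|>R-\frac12$, then the cap $\{x\in B:\langle x,y\rangle<-|y|/2\}$ lies in $\Omega\setminus(y+B_\Omega)$. This is impossible for small $\epsilon_1$. Hence $|y|\le R-\frac12$, and
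\[
s=\langle x-y-R\nu,\nu\rangle+R+\langle y,\nu\rangle\ge\tfrac12-|x-y-R\nu|.
\]
So \eqref{steep} follows from \eqref{osc} and Chebyshev's inequality.

To prove \eqref{osc}, pass to the coordinates $(x-y)/R$, and let $s=\langle x,\nu\rangle$ refer to the new origin. Now $|\Omega|=|B|$, $|x|\le2\Lambda$ on $\Omega$, and $1\le Q_j\le1+C\ell_k$ for $j\le k$. Put
\[
\cO_j:=\int_ME_j|x-\nu|^2,\qquad\phi:=\frac2{1+|x|^2}.
\]
Since $1-\phi s=|x-\nu|^2/(1+|x|^2)$,
\begin{align}\label{Oj}
\cO_j\le C\Big(Q_j-\int_M\phi sE_j\Big).
\end{align}

First let $j=0$. We use $\operatorname{div}(x/|x|)=n/|x|$, $|\Omega|=|B|$ and $Q_0\ge1$ to get
\[
\frac n{\mathrm{Area}(\partial B)}\int_{\Omega\Delta B}\Big|\frac1{|x|}-1\Big|\,dx=1-\int_M\frac s{|x|}\le\frac12\int_M\Big|\nu-\frac x{|x|}\Big|^2\le C\ell_k.
\]
The function $\Theta=\operatorname{div}(\phi x)$ is smooth and radial. On $\{|x|\le2\Lambda\}$ it differs from its value on $\partial B$ by at most $C\big|1/|x|-1\big|$. Using $|\Omega|=|B|$ again,
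\[
1-\int_M\phi s=\frac1{\mathrm{Area}(\partial B)}\Big(\int_B\Theta\,dx-\int_\Omega\Theta\,dx\Big)\le C\ell_k.
\]
With \eqref{Oj}, this gives $\cO_0\le C\ell_k$.

Now let $1\le j\le k$. We have $\nabla\phi=-\phi^2x^\top$, $\phi\le2$, $|x^\top|\le|x-\nu|$ and $0\le\dot E_j\le jE_{j-1}I$. So \eqref{weightedmink} gives
\[
\int_M\phi sE_j\ge\int_M\phi E_{j-1}-4\cO_{j-1}.
\]
Also $\phi\ge\frac12(3-|x|^2)=2-s-\frac12|x-\nu|^2$. By \eqref{mink} and \eqref{Oj},
\[
\cO_j\le C\big(Q_j-2Q_{j-1}+Q_{j-2}+\tfrac92\cO_{j-1}\big)\le C(\ell_k+\cO_{j-1}).
\]
Induction on $j$ proves \eqref{osc}.
\end{proof}

\section{Quantitative isoperimetric inequality for $\delta_{k,m}(\Omega)$}\label{mainsection}

In this section $c$ and $C$ depend only on $n$ and $\Lambda$, and $\Lambda_1,\omega$ are as in Section \ref{flowsection}. We begin with an estimate on a single hypersurface. Let
\begin{align}
Z:=\frac{Q_{k-1}^2}{Q_k}-Q_{k-2}=\tau Q_{k-1}-Q_{k-2}.
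\end{align}

\begin{lemma}\label{static}
Suppose $\Omega\in\cS_k$ is strictly $k$-convex, with $1\le\rho\le\Lambda_1$, $d_k\le1$ and $G\ge\omega$. Then each of the three quantities
\[
Z,\qquad d_{k-1},\qquad\int_MsE_k\Big(\frac1F-\tau\Big)^2
\]
is at most $C\big(d_k+\int_ME_k(1-G/F)\big)$.
\end{lemma}

\begin{proof}
Let $\xi=\tau F$ and $\zeta=\tau G$. By \eqref{newton} and \eqref{sizes}, $\xi\ge\zeta\ge c_1:=e^{-n}\omega$, and $c_1\le1$. We claim that
\begin{align}\label{pointwise}
2-\zeta-\frac1\xi\le12\Big(1-\frac\zeta\xi\Big)-c_1\Big(\frac1\xi-1\Big)^2.
\end{align}
The left side equals $\xi(1-\zeta/\xi)-\xi(1/\xi-1)^2$, which proves the claim for $\xi\le4$. For $\xi>4$ we have $c_1(1/\xi-1)^2\le1$. If $\zeta\ge3$, the left side is at most $-1$. If $\zeta<3$, the left side is at most $2$, while $12(1-\zeta/\xi)\ge3$. This proves \eqref{pointwise}.

Multiply \eqref{pointwise} by $\tau sE_k>0$ and integrate. By \eqref{mink}, the left side becomes
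\[
\int_Ms\,(2\tau E_k-\tau^2E_{k+1}-E_{k-1})=2\tau Q_{k-1}-\tau^2Q_k-Q_{k-2}=Z.
\]
Since $s,\tau\le\Lambda_1$, we obtain
\begin{align}\label{Zupper}
Z+c\int_MsE_k\Big(\frac1F-\tau\Big)^2\le C\int_ME_k\Big(1-\frac GF\Big).
\end{align}
On the other hand, $e^z-1\ge z$ and \eqref{sizes} give
\begin{align}\label{Zlower}
Z=Q_{k-2}\Big(e^{(n-k+2)d_{k-1}-(n-k)d_k}-1\Big)\ge d_{k-1}-Cd_k.
\end{align}
The lemma follows from \eqref{Zupper} and \eqref{Zlower}.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{mainprop}
Let $0\le k\le n-1$ and $\Omega\in\cS_k(\Lambda)$. Then
\begin{align}
\min\{1,\ell_k\}\le C(n,\Lambda)\,d_k.
\end{align}
\end{proposition}

\begin{proof}
We use induction on $k$, for all $\Lambda$ at once. For $k=0$ we have $\ell_0=d_0$. Let $k\ge1$. The inductive hypothesis shows that every domain in $\cS_k(\Lambda_1)$ satisfies
\begin{align}\label{induction}
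\min\{1,\ell_k\}\le\min\{1,\ell_{k-1}\}+d_k\le C(d_{k-1}+d_k).
\end{align}
We may assume that $\Omega$ is strictly $k$-convex, that $1\le\rho\le\Lambda$, and that $d:=d_k(\Omega)\le1$. By \eqref{induction}, it suffices to prove that $d_{k-1}(\Omega)\le Cd$.

Fix $t_0\in(0,\frac12)$, and run the flow \eqref{flow} with $K$ so large that \eqref{lowerG} holds. None of the constants below depends on $t_0$ or $K$. By Lemma \ref{monotone}, $d_k(\Omega_t)\le d$. Hence \eqref{sizes} holds for every $\Omega_t$, with $\Lambda_1$ in place of $\Lambda$, and $\int_0^1\cN\,dt\le Cd$.

\emph{The interval $[t_0,1]$.} Here Lemma \ref{static} applies to $\Omega_t$. In particular,
\begin{align}\label{later}
d_{k-1}(\Omega_t)\le C\big(\cN(t)+d\big).
\end{align}
We next remove the weight $s$ from that lemma. If $\ell_k(\Omega_t)\le\epsilon_1(n,\Lambda_1)$ we use \eqref{steep}, and otherwise we use $Q_k\le C$. In both cases, \eqref{induction} and \eqref{later} give
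\[
\int_{M_t\cap\{s<1/4\}}E_k\le C\min\{1,\ell_k(\Omega_t)\}\le C(\cN+d).
\]
Since $F\ge G>\omega$, the function $1/F-\tau$ is bounded by $C$. Applying Lemma \ref{static} on the set $\{s\ge1/4\}$, we conclude that
\begin{align}\label{unweighted}
\int_{M_t}E_k\Big(\frac1F-\tau\Big)^2\le C(\cN+d).
\end{align}

By \eqref{evolQ} and $\int E_kf\ge Q_{k-1}$,
\[
-d_{k-1}'=\frac1{Q_{k-2}}\int_{M_t}E_{k-1}f-\frac1{Q_{k-1}}\int_{M_t}E_kf
\le\frac1{Q_{k-2}}\Big(\int_{M_t}\frac{E_{k-1}}F-Q_{k-2}+\int_{M_t}E_{k-1}\Pi\Big).
\]
Expanding the square shows that
\[
\int_{M_t}\frac{E_{k-1}}F-Q_{k-2}=\int_{M_t}E_k\Big(\frac1F-\tau\Big)^2+Z.
\]
Also $\int E_{k-1}\Pi\le\omega^{-1}\int E_k\Pi\le C\cN$. So \eqref{unweighted} and Lemma \ref{static} give
\[
-d_{k-1}'\le C(\cN+d)\qquad\text{on }[t_0,1].
\]
Choose $t_1\in[\frac12,1]$ with $\cN(t_1)\le Cd$. Integrating over $[t_0,t_1]$ and using \eqref{later} at time $t_1$, we get
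\begin{align}\label{attzero}
d_{k-1}(\Omega_{t_0})\le d_{k-1}(\Omega_{t_1})+Cd\le Cd.
\end{align}

\emph{The interval $[0,t_0]$.} Apply Lemma \ref{filling} with $j=k$ and $T=t_0$. By \eqref{evolQ} and \eqref{cost},
\[
Q_{k-2}(\Omega_{t_0})-Q_{k-2}(\Omega)=(n-k+2)\int_0^{t_0}\!\!\int_{M_t}E_{k-1}f\,dt\le C(t_0+d).
\]
Since $R_{k-1}$ increases along the flow and $Q_{k-2}(\Omega)\ge1$, \eqref{attzero} gives
\[
d_{k-1}(\Omega)\le d_{k-1}(\Omega_{t_0})+\log\frac{R_{k-2}(\Omega_{t_0})}{R_{k-2}(\Omega)}\le C(t_0+d).
\]
Letting $t_0\to0$ completes the induction.
\end{proof}

We can now prove the first two main theorems.

\medskip
\noindent\textbf{Theorem \ref{compare}.} \textit{Suppose $\Omega\in\cS_k(\Lambda)$. Then $\min\{1,\delta_{j,l}(\Omega)\}\le C(n,\Lambda)\,\delta_{k,m}(\Omega)$ for $-1\le l<j\le k$.}

\begin{proof}
Combine Proposition \ref{mainprop} with \eqref{logs}.
\end{proof}

\noindent\textbf{Theorem \ref{fraenkel}.} \textit{Suppose $\Omega\in\cS_k(\Lambda)$. Then $\delta_{k,m}(\Omega)\ge c(n,\Lambda)\alpha^2(\Omega)$. If in addition $|\Omega|=|B|$ and $\delta_{k,m}(\Omega)\le1$, then \eqref{oscineq} holds for some $y$.}

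\begin{proof}
Since $\alpha\le2$, Theorems \ref{FJthm} and \ref{compare} give
\[
\alpha^2(\Omega)\le C(n)\min\{1,\delta_{0,-1}(\Omega)\}\le C\delta_{k,m}(\Omega).
\]
For the second statement, dilate $\Omega$ by a factor in $[1,\Lambda]$ so that $1\le\rho\le\Lambda$. If $\ell_k\le\epsilon_1$, then \eqref{oscineq} follows from \eqref{osc} and Proposition \ref{mainprop}. Otherwise that proposition gives $\delta_{k,m}\ge c$. In this case we take $y=0$, and the left side of \eqref{oscineq} is at most $C$ by \eqref{sizes}.
\end{proof}

\begin{remark}
Consider the ellipsoids with semi-axes $1+t,1,\dots,1$. Each deficit is a smooth nonnegative function of $t$ that vanishes at $t=0$, and so it is $O(t^2)$. On the other hand $\alpha\ge c|t|$ for small $t$, and hence $\delta_{0,-1}\ge ct^2$. Thus the exponent $2$ in \eqref{fraenkelineq} cannot be lowered, and $\delta_{k,m}$ cannot be replaced by a higher power in \eqref{compareineq}.
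\end{remark}

\section{Constants depending only on the dimension}\label{dimsection}

When $k=n-1$, the flow \eqref{flow} produces a convex domain, and we are then free to choose a better center. This removes $\Lambda$, because the constants in Lemma \ref{monotone} do not depend on it and Lemma \ref{filling} sees only the final domain.

\medskip
\noindent\textbf{Theorem \ref{dimensional}.} \textit{Suppose $\Omega\in\cS_k$, and that either $k=n-1$ or $\Omega$ is convex. Then \eqref{compareineq} and \eqref{fraenkelineq} hold with constants depending only on $n$.}

\begin{proof}
In this proof, constants depend only on $n$. As in Section \ref{mainsection}, it suffices to show that $\min\{1,\ell_k\}\le Cd_k$.

First let $k=n-1$. We may assume that $\Omega$ is strictly $k$-convex, that $R_{k-1}(\Omega)=1$, and that $d:=d_k(\Omega)\le\epsilon_2$ for a small $\epsilon_2=\epsilon_2(n)$. Fix $t_0\in(0,1)$. Apply Proposition \ref{existence} to a dilate of $\Omega$, stop at time $t_0$, and dilate back. We obtain an expanding family from $\Omega$ to a domain $\Omega'$ with $G>0$, so $\Omega'$ is strictly convex. By Lemma \ref{monotone}, $d_k(\Omega')\le d$ and $1\le R_{k-1}(\Omega')\le e^3$.

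Among compact convex sets of positive mean width, only balls satisfy $R_{n-1}=R_{n-2}$; see \cite{GS} or \cite[Section 7.6]{Sch}. Normalize the mean width, which is $2R_{n-1}$, and apply the Blaschke selection theorem. This shows that, for small $\epsilon_2$, the boundary of $\Omega'$ lies between two concentric spheres whose radii have ratio $2$. After a translation, $\Omega'\in\cS_k(2)$.

Apply Proposition \ref{existence} to a dilate of $\Omega'$, now with $\Lambda=2$, again stopping at time $t_0$ and dilating back. The inner radius $\min\rho$ of $\Omega'$ is at most $R_{-1}(\Omega')\le e^3$. So we reach a domain $\Omega''\in\cS_k(2e)$ with
\[
G\ge c,\qquad d_k(\Omega'')\le d,\qquad 1\le R_{k-1}(\Omega'')\le e^6.
\]
Its inradius is at most $R_{-1}(\Omega'')\le e^6$.

Join the two families into one, running from $\Omega$ to $\Omega''$. The estimate \eqref{cost} is invariant under dilations, so along the joined family
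\[
\int\!\!\int_{M_t}\big(E_k+(E_{k+1})_-\big)f\,dt\le C(t_0+d).
\]
Apply Lemma \ref{filling} successively with $j=k,k-1,\dots,1$, noting that $(E_{j+1})_-=0$ for $j<k$. This gives $\int\!\int f\,dt\le C(t_0+d)$, that is,
\[
Q_{-1}(\Omega'')-Q_{-1}(\Omega)\le C(t_0+d).
\]
For small $\epsilon_2$, Proposition \ref{mainprop} with $\Lambda=2e$ gives $\ell_k(\Omega'')\le Cd$. Hence $R_{-1}(\Omega'')\ge e^{-Cd}$. Letting $t_0\to0$, we find $Q_{-1}(\Omega)\ge1-Cd$. Therefore
\[
\ell_k(\Omega)=d-\log R_{-1}(\Omega)\le Cd.
\]

Now let $\Omega$ be convex and let $k$ be arbitrary. We reduce to the top deficit, as in \cite{GS}. Put
\[
b_j:=(n-j)(n-j+1)d_j=(n-j+1)\log Q_j-(n-j)\log Q_{j-1}.
\]
The Alexandrov--Fenchel inequalities $Q_j^2\ge Q_{j-1}Q_{j+1}$ \cite[Section 7.3]{Sch} give
\[
b_j-b_{j+1}=(n-j)\log\frac{Q_j^2}{Q_{j-1}Q_{j+1}}\ge0\qquad(0\le j\le n-2).
\]
So $d_{n-1}\le Cd_k$. Since $\Omega\in\cS_{n-1}$, the first case yields
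\[
\min\{1,\ell_k\}\le\min\{1,\ell_{n-1}\}\le Cd_{n-1}\le Cd_k.\qedhere
\]
\end{proof}

\begin{remark}
The truncation at $1$ in \eqref{compareineq} is needed in Theorem \ref{dimensional}. For ellipsoids collapsing to an $n$-dimensional disc, $\delta_{0,-1}\to\infty$, while $\delta_{k,k-1}$ stays bounded for $k\ge1$.
\end{remark}

\end{document}
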